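\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\bbH}{\mathbb H}
\newcommand{\cR}{\mathcal R}
\newcommand{\ux}{\underline x}
\newcommand{\uy}{\underline y}
\newcommand{\uw}{\underline w}
\newcommand{\La}{\Lambda}
\newcommand{\om}{\omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\lc}{\lesssim}
\newcommand{\one}{\mathbf 1}
\newcommand{\inn}[2]{\langle #1,#2\rangle}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem*{remarks}{Remarks}
\numberwithin{equation}{section}

\begin{document}

\title[Spherical maximal functions on Heisenberg groups]
{An elementary proof of the $L^p\to L^q$ bounds for spherical maximal
functions on Heisenberg groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
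We give a short proof of the theorem of Roos, Seeger and Srivastava on the
local spherical maximal operator on Heisenberg groups. It covers all their
boundary estimates and their extension to tilted spheres in M\'etivier groups.
The theory of oscillatory integral operators, and the rank and curvature
computations needed to apply it, are replaced by two direct kernel estimates.
\end{abstract}

\maketitle

\section{Introduction}

We write points of the Heisenberg group $\bbH^n$ as
$x=(\ux,\bar x)\in\R^{2n}\times\R$, with multiplication
\begin{equation}\label{eq:law}
x\cdot y=(\ux+\uy,\ \bar x+\bar y+\ux^\intercal J\uy),
\end{equation}
where $\ux^\intercal J\uy=\frac12\sum_{j=1}^n(x_{n+j}y_j-x_jy_{n+j})$. With
$\mu$ the uniform probability measure on $S^{2n-1}$, the horizontal spherical
means and their local maximal function are
\[
f*\mu_t(x)=\int f(\ux-t\om,\ \bar x-t\ux^\intercal J\om)\,d\mu(\om),
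\qquad Mf=\sup_{1\le t\le2}|f*\mu_t|.
\]
Since the dilations $x\mapsto(t\ux,t^2\bar x)$ are automorphisms, $[1,2]$ can be
replaced by any other nondegenerate compact subinterval of $(0,\infty)$.

The study of these means began with Nevo and Thangavelu \cite{NeT}. For
$n\ge2$ the supremum over all $t>0$ is bounded on $L^p$ exactly when
$p>\frac{2n}{2n-1}$, by work of M\"uller and Seeger \cite{MS} and of Narayanan
and Thangavelu \cite{NaT}. Bagchi, Hait, Roncal and Thangavelu \cite{BHRT}
proved $L^p\to L^q$ bounds for $M$ and used them for sparse domination. The
optimal region was then found by Roos, Seeger and Srivastava.

\begin{thm}[{\cite[Theorem 1.1]{RSS}}]\label{thm:H}
For $n\ge2$ let $\cR$ be the convex hull of
\begin{gather*}
Q_1=(0,0),\qquad Q_2=(\tfrac{2n-1}{2n},\tfrac{2n-1}{2n}),\\
Q_3=(\tfrac n{n+1},\tfrac1{n+1}),\qquad
Q_4=(\tfrac{2n^2+n}{2n^2+3n+2},\tfrac{2n}{2n^2+3n+2}).
\end{gather*}

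(i) At every $(\frac1p,\frac1q)\in\cR$ the operator $M$ has restricted weak
type $(p,q)$.

(ii) It is bounded from $L^p$ to $L^q$ when
$(\frac1p,\frac1q)\in\cR\setminus\{Q_2,Q_3,Q_4\}$.

(iii) It is unbounded from $L^p$ to $L^q$ when $(\frac1p,\frac1q)\notin\cR$.

(iv) It is also unbounded when $(\frac1p,\frac1q)=Q_2$.
\end{thm}

The proof in \cite{RSS} writes a piece of the sphere as a graph and passes to
an oscillatory integral operator. It shows that a mixed Hessian has full rank
and that a cone in $\R^{2n+2}$ has $2n$ nonzero principal curvatures. It then
applies H\"ormander's $L^2$ theorem and the variable coefficient Strichartz
estimate of Mockenhaupt, Seeger and Sogge \cite{MSS}. A second proof
\cite{RSS2}, designed for restricted sets of radii, uses estimates for
operators with fold singularities and an additional decomposition near the
fold.

The purpose of this note is to give a proof that needs none of these steps. We
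keep the whole sphere and describe it by its natural quadratic equations.
\emph{The difference of the equations of two spheres is affine.} Consequently
the scalar product of two thickened spheres is governed by a linear image of
$\mu$, which is known explicitly. Taylor's formula then gives the full decay
that otherwise comes from the curvature of the cone. The only other ingredient
is a localized $L^2$ bound, which follows from integration by parts and
Schur's test.

\subsection*{An extension}
The same argument handles the more general theorem of \cite{RSS}, so we present
it in that setting. Let $G=\R^{2n}\times\R^m$, $m\ge1$, have the
multiplication \eqref{eq:law}, where now
$\ux^\intercal J\uy=(\ux^\intercal J_i\uy)_{i=1}^m$ with skew symmetric
matrices $J_i$, and put $d=2n+m$. We assume that $G$ is a M\'etivier group,
that is, $J^\theta=\sum\theta_iJ_i$ is invertible for
$\theta\in\R^m\setminus\{0\}$. Given a real $m\times2n$ matrix $\La$ with rows
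$\La_i$, put $\La^\theta=\sum\theta_i\La_i$ and
\begin{gather*}
f*\mu^\La_t(x)=\int f(\ux-t\om,\ \bar x-t^2\La\om-t\ux^\intercal J\om)
\,d\mu(\om),\\
Mf=\sup_{1\le t\le2}|f*\mu_t^\La|.
\end{gather*}

\begin{thm}[{\cite[Theorem 1.2]{RSS}}]\label{thm:G}
Assume that $n\ge2$ and
\begin{equation}\label{eq:small}
|\La^\theta|<\|(J^\theta)^{-1}\|^{-1}\qquad\text{for all }\theta\in S^{m-1}.
\end{equation}
Put $D=d^2+(d+1)m+1$. Then statements (i) and (ii) of Theorem \ref{thm:H} hold
on $G$, with the corners
\begin{gather*}
Q_1=(0,0),\qquad Q_2=(\tfrac{2n-1}{2n},\tfrac{2n-1}{2n}),\\
Q_3=(\tfrac{d-1}{d+m},\tfrac{m+1}{d+m}),\qquad
Q_4=(\tfrac{d(d-1)}D,\tfrac{(m+1)(d-1)}D).
\end{gather*}
\end{thm}

The positive part of Theorem \ref{thm:H} is the case $G=\bbH^n$, $\La=0$.

\begin{remarks}
(i) Only the proof is new, and it retains the outer frame of \cite{RSS}: a
dyadic decomposition, Sobolev embedding in $t$, and Bourgain's summation
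argument \cite{B}. For the Euclidean version of this frame see \cite{SS,L}.
The separation of near and far pairs in \S\ref{sec:reduction} is the idea of
Tomas \cite{T}; $TT^*$ arguments of this kind were used for the corner $Q_4$
in \cite{AHRS,RSS2}. The counterexamples in \S\ref{sec:nec} are those of
\cite{RSS}, with two of them merged.

(ii) Proposition \ref{prop:local} below is a local energy estimate in the
spirit of Agmon and H\"ormander \cite{AH}. Space-time $L^2$ bounds without the
localization are implicit in \cite{NaT} and explicit in \cite{K,RSS}.
Proposition \ref{prop:pair} is an analogue of a Euclidean scalar product
estimate of Heo, Nazarov and Seeger \cite{HNS}, who also thicken spheres by
compactly supported functions with vanishing moments. For Euclidean arguments
based on intersections of spheres see \cite{Sch,HJ}. Fourier inversion in the
quadratic equation of the sphere was recently used by Chen \cite{C} for the
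strong spherical maximal operator. The matrices $B_\theta$ of \S\ref{sec:main}
play a role already in \cite{MS,RSS}.

(iii) We do not revisit the results of \cite{RSS} on averages with a fixed
radius or on sparse bounds.
\end{remarks}

\subsection*{Plan of the paper}
In \S\ref{sec:main} we derive Theorem \ref{thm:G} from two estimates for
thickened spheres. These are proved in \S\ref{sec:local} and \S\ref{sec:pair}.
Parts (iii) and (iv) of Theorem \ref{thm:H} are proved in \S\ref{sec:nec}.

\subsection*{Notation}
Constants implicit in $\lc$, $\approx$ and $O(\cdot)$ may depend on $G$, $\La$,
the exponents and the fixed cutoff functions. Vectors in $\R^{1+m}$ are written
$a=(a_0,\bar a)$. For a function $\psi$ on $\R^{1+m}$ we set
$\psi_\delta(a)=\delta^{-m-1}\psi(a/\delta)$.

\section{Main estimates}\label{sec:main}

The average $f*\mu^\La_t(x)$ is taken over the zero set in $y$ of
\[
\Phi(x,t,y)=\Big(\tfrac12(|\ux-\uy|^2-t^2),\
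\bar x-\bar y+\ux^\intercal J\uy-t\La(\ux-\uy)\Big)\in\R^{1+m}.
\]
This function depends only on $t$ and $y^{-1}\cdot x$. Expanding the square
gives the identity on which the proof rests:
\begin{equation}\label{eq:key}
\Phi(x,t,y)=\Phi(x,t,0)+\beta(y)+L(\ux,t)\uy,
\end{equation}
where
\[
\beta(y)=(\tfrac12|\uy|^2,-\bar y),\qquad
L(v,s)h=(-v^\intercal h,\ v^\intercal Jh+s\La h).
\]
The expression $L(v,s)h$ is linear in $(v,s)\in\R^{2n}\times\R$ and in
$h\in\R^{2n}$. For $\theta\in\R^{1+m}$,
\[
\inn{\theta}{L(v,s)h}=v^\intercal B_\theta h+s\La^{\bar\theta}h,
\qquad B_\theta=J^{\bar\theta}-\theta_0I_{2n}.
\]
By skew symmetry, $B_\theta h$ and $B_\theta^\intercal h$ both have length
$(\theta_0^2|h|^2+|J^{\bar\theta}h|^2)^{1/2}$. For unit vectors $\theta,h$ this
is strictly larger than $|\La^{\bar\theta}|$, by \eqref{eq:small}. Compactness
and homogeneity provide a constant $c\in(0,1)$, fixed from now on, such that
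\begin{equation}\label{eq:B}
|B_\theta h|=|B_\theta^\intercal h|\ge
(1+c)|\La^{\bar\theta}||h|+c|\theta||h|\qquad\text{for all }\theta,h.
\end{equation}

Let $0<\delta\le\delta_0:=c/100$ and $t\ge\frac12$. Then
\begin{equation}\label{eq:shell}
|\Phi(x,t,y)|\le\delta\quad\Longrightarrow\quad
\big||\ux-\uy|-t\big|\le4\delta.
\end{equation}
For fixed $(x,t)$, such points $y$ are parametrized by $a=\Phi(x,t,y)$ and the
direction $\om$ of $\ux-\uy$. Polar coordinates give
\begin{equation}\label{eq:polar}
\uy=\ux-\rho\om,\qquad \rho=(t^2+2a_0)^{1/2},\qquad
dy=|S^{2n-1}|\,\rho^{2n-2}\,da\,d\mu(\om).
\end{equation}
For a real $C^\infty$ function $\psi$ supported in the unit ball of $\R^{1+m}$
define
\[
A^\psi_\delta f(x,t)=\int\psi_\delta(\Phi(x,t,y))f(y)\,dy,\qquad
M^\psi_\delta f(x)=\sup_{1\le t\le2}|A^\psi_\delta f(x,t)|.
\]
These operators commute with left translations. If $|\Phi(x,t,y)|\le\delta$
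for some $t\in[1,2]$, then by \eqref{eq:shell} the point $y^{-1}\cdot x$ lies
in
\[
W_\delta=\big\{w:\ |\uw|\le3,\ \big|\bar w-|\uw|\La\uw\big|\le C\delta\big\}.
\]
Hence
\begin{equation}\label{eq:trivial}
M^\psi_\delta f\lc\delta^{-m-1}|f|*\one_{W_\delta},\qquad
|W_\delta|\lc\delta^m.
\end{equation}

Call $\psi$ \emph{admissible} if in addition it is orthogonal to all
polynomials of degree at most $d$. Derivatives of admissible functions are
admissible.

\begin{prop}\label{prop:main}
Let $\psi$ be admissible and $0<\delta\le\delta_0$. Let $E,F\subset G$ have
finite measure, let $|f|\le\one_E$, and put $\gamma=n-\frac32+\frac1{d+1}$.
Then $\int_FM^\psi_\delta f$ is at most a constant times each of
\begin{align*}
\text{\rm(a)}\quad&\delta^{-1}|E|,&
\text{\rm(b)}\quad&\delta^{-m-1}|E||F|,\\
\text{\rm(c)}\quad&\delta^{n-1}|E|^{\frac12}|F|^{\frac12},&
\text{\rm(d)}\quad&\delta^{\gamma}|E|^{\frac12}|F|^{\frac12+\frac1{d+1}}.
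\end{align*}
\end{prop}

\subsection{Proof of Theorem \ref{thm:G}, given Proposition \ref{prop:main}}
Choose a real $C^\infty$ function $\zeta$ supported in $\{|a|\le\frac12\}$ with
$\int\zeta P=P(0)$ for all polynomials $P$ of degree at most $d$. (A
nonnegative bump times a suitable polynomial will do.) Then
$\psi=\zeta-\zeta_2$ is admissible, and
$\psi_\delta=\zeta_\delta-\zeta_{2\delta}$. For continuous $f$, formula
\eqref{eq:polar} shows that $A^\zeta_\delta f(x,t)$ tends to
$|S^{2n-1}|t^{2n-2}f*\mu^\La_t(x)$ as $\delta\to0$. Telescoping, we obtain
\begin{equation}\label{eq:dec}
Mf\lc M^\zeta_{\delta_0}f+\sum_{k\ge1}M^\psi_{2^{-k}\delta_0}f.
\end{equation}

We claim that at each corner $(\frac1p,\frac1q)$ of $\cR$,
\begin{equation}\label{eq:rwt}
\int_FMf\lc|E|^{\frac1p}|F|^{1-\frac1q}\qquad\text{if }|f|\le\one_E.
\end{equation}
We may assume that $f$ is continuous: monotone convergence then gives the case
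$f=\one_E$ with $E$ open, and outer regularity gives the case of Borel $f$ and
$E$. At $Q_1$ the claim is trivial. The first term in \eqref{eq:dec} is bounded
from $L^p$ to $L^q$ whenever $p\le q$, by \eqref{eq:trivial} and Young's
inequality. To the sum we apply the elementary bound
\[
\sum_{k}\min\{2^{k\alpha_0}X_0,\,2^{-k\alpha_1}X_1\}
\lc X_0^{1-\vartheta}X_1^{\vartheta},\qquad
\vartheta=\frac{\alpha_0}{\alpha_0+\alpha_1},
\]
valid for $\alpha_0,\alpha_1>0$. Since $n\ge2$, the powers of $\delta$ in (c)
and (d) are positive, and we get \eqref{eq:rwt} in the following three cases.
\[
\renewcommand{\arraystretch}{1.5}
\begin{array}{c|c|c}
\text{bounds used}&\vartheta&(\frac1p,\frac1q)\\ \hline
\text{(a), (c)}&\frac1n&(1-\frac\vartheta2,\,1-\frac\vartheta2)=Q_2\\
\text{(b), (c)}&\frac{2(m+1)}{d+m}&(1-\frac\vartheta2,\,\frac\vartheta2)=Q_3\\
\text{(b), (d)}&\frac{2(m+1)(d+1)}D&
(1-\frac\vartheta2,\,\frac\vartheta2\cdot\frac{d-1}{d+1})=Q_4
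\end{array}
\]
Geometric means extend \eqref{eq:rwt} to all of $\cR$, which proves (i).

Part (ii) follows from the Marcinkiewicz theorem \cite[Theorem 1.4.19]{G}. It
states that a sublinear operator of restricted weak types $(p_0,q_0)$ and
$(p_1,q_1)$, with $p_0\ne p_1$ and $q_0\ne q_1$, is bounded from $L^p$ to $L^q$
if $p\le q$ and $(\frac1p,\frac1q)$ lies on the open segment between the points
$(\frac1{p_i},\frac1{q_i})$. Both coordinates decrease strictly along
$Q_2,Q_3,Q_4,Q_1$, so the theorem applies at every point of $\cR$ that is not a
corner. At $Q_1$ the bound is again trivial. \qed

\subsection{Reduction to two estimates for thickened spheres}
\label{sec:reduction}
In the next two statements $\psi$ is admissible and $0<\delta\le\delta_0$.

\begin{prop}\label{prop:local}
For $0<r\le\frac1{10}$,
\[
\int_1^2\int_{|\ux|\le r}|A^\psi_\delta f(x,t)|^2\,dx\,dt
\lc r\,\delta^{2n-1}\|f\|_2^2.
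\]
\end{prop}

\begin{prop}\label{prop:pair}
For $t,t'\in[1,2]$ and $x,x'\in G$ with $\ux\ne\ux'$,
\[
\Big|\int\psi_\delta(\Phi(x,t,y))\,\psi_\delta(\Phi(x',t',y))\,dy\Big|
\lc\delta^{-m-1}\Big(\frac{\delta}{|\ux-\ux'|}\Big)^{\frac{d-1}2}.
\]
\end{prop}

\begin{proof}[Proof of Proposition \ref{prop:main}]
The bounds (a) and (b) follow at once from \eqref{eq:trivial}. For the other
two we use the inequality
\[
\sup_{[1,2]}|u|^2\lc\delta^{-1}\int_1^2\big(|u|^2+|\delta u'|^2\big)\,dt
\]
with $u=A^\psi_\delta f(x,\cdot)$. Since $\partial_t\Phi=(-t,\La\uy-\La\ux)$,
\[
\delta\,\partial_tA^\psi_\delta f=-tA^{\partial_0\psi}_\delta f+
\sum_{i=1}^m\Big(A^{\partial_i\psi}_\delta[(\La_i\uy)f]
-(\La_i\ux)A^{\partial_i\psi}_\delta f\Big).
\]
When $|\ux|\le r\le\frac1{10}$, only points with $|\uy|\le3$ contribute, so the
factors $t$, $\La_i\ux$, $\La_i\uy$ are bounded. Proposition \ref{prop:local}
therefore gives
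\[
\int_{|\ux-z|\le r}|M^\psi_\delta f|^2\,dx\lc
r\,\delta^{2n-2}\int_{|\uy-z|\le3}|f|^2\,dy
\]
for $z=0$, and hence for every $z\in\R^{2n}$ by left translation. Taking
$r=\frac1{10}$ and integrating in $z$ we get
$\|M^\psi_\delta f\|_2\lc\delta^{n-1}\|f\|_2$, which implies (c). The last two
estimates together show that for every cube $S\subset\R^{2n}$, of arbitrary
side length $r$,
\begin{equation}\label{eq:cube}
\|M^\psi_\delta f\|^2_{L^2(S\times\R^m)}\lc r\,\delta^{2n-2}\|f\|_2^2.
\end{equation}

To prove (d), let $t:G\to[1,2]$ be measurable and put
$Tf(x)=A^\psi_\delta f(x,t(x))$. By duality it suffices to show, uniformly in
$t(\cdot)$, that
\begin{equation}\label{eq:dual}
\|T^*g\|_2^2\lc\delta^{2\gamma}|F|^{1+\frac2{d+1}}
\qquad\text{if }|g|\le\one_F.
\end{equation}
Tile $\R^{2n}$ by a grid of cubes $S$ of side $r$, put
$g_S=g\one_{S\times\R^m}$, and expand
$\|T^*g\|_2^2=\sum_{S,S'}\inn{T^*g_S}{T^*g_{S'}}$. By the dual of
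\eqref{eq:cube}, the pairs of equal or touching cubes contribute at most a
constant times $\sum_S\|T^*g_S\|_2^2\lc r\delta^{2n-2}|F|$. All other pairs
are at distance at least $r$, and there the kernel of $TT^*$ is bounded by
Proposition \ref{prop:pair}. Thus
\[
\|T^*g\|_2^2\lc r\,\delta^{2n-2}|F|
+\delta^{-m-1}(\delta/r)^{\frac{d-1}2}|F|^2.
\]
The choice $r=\delta\,(\delta^{-d}|F|)^{2/(d+1)}$ makes both terms equal to the
right side of \eqref{eq:dual}.
\end{proof}

\section{Proof of Proposition \ref{prop:local}}\label{sec:local}

Let $\chi\ge0$ be smooth, equal to $1$ on the unit ball of $\R^{2n}$ and
supported in its double. Let $\eta\ge0$ be smooth, equal to $1$ on $[1,2]$ and
supported in $(\frac12,3)$. The integral in the proposition is at most
$\iint H(y,y')f(y)\overline{f(y')}\,dy\,dy'$, where
\[
H(y,y')=\iint\chi(\ux/r)\eta(t)\,
\psi_\delta(\Phi(x,t,y))\,\psi_\delta(\Phi(x,t,y'))\,dx\,dt.
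\]
Since $H$ is symmetric, Schur's test reduces the proposition to
\begin{equation}\label{eq:schur}
\sup_y\int|H(y,y')|\,dy'\lc r\,\delta^{2n-1}.
\end{equation}
Fix $y$, and write $h=\uy'-\uy$ and $\lambda=1+r|h|/\delta$. By \eqref{eq:key},
\begin{equation}\label{eq:diff}
\Phi(x,t,y')=\Phi(x,t,y)+\beta(y')-\beta(y)+L(\ux,t)h.
\end{equation}

\subsection*{The size of $H$}
For fixed $\ux$ we replace the variables $(t,\bar x)$ by $a=\Phi(x,t,y)$. Then
\[
t=t_a(\ux):=(|\ux-\uy|^2-2a_0)^{1/2},\qquad dt\,d\bar x=t^{-1}da.
\]
Apply Fourier inversion to the second factor $\psi_\delta$, insert
\eqref{eq:diff}, and put $\ux=r\xi$. This gives
\[
|H(y,y')|\lc\frac{r^{2n}}{\delta^{m+1}}
\iint|\psi_\delta(a)||\widehat\psi(\theta)|\,
\Big|\int e^{i\varphi(\xi)}\chi(\xi)\frac{\eta(t_a(r\xi))}{t_a(r\xi)}\,d\xi\Big|
\,d\theta\,da,
\]
where the amplitude is taken to be zero unless $t_a\in(\frac12,3)$, and
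\[
\varphi(\xi)=\delta^{-1}\big(r\,\xi^\intercal B_\theta h
+t_a(r\xi)\La^{\bar\theta}h\big).
\]
(In the setting of Theorem \ref{thm:H} this phase is linear.) Where
$t_a\in(\frac12,3)$, the derivatives of $t_a$ of each order are uniformly
bounded, and
\[
|\nabla t_a|=(1+2a_0t_a^{-2})^{1/2}\le1+4\delta\le1+c.
\]
Put $\kappa=r|\theta||h|/\delta$. On the support of the amplitude we then have
$|\nabla\varphi|\ge c\kappa$ by \eqref{eq:B}, while the derivatives of
$\varphi$ of positive order are $O(\kappa)$ and those of the amplitude are
$O(1)$. Integration by parts shows that the $\xi$-integral is
$O((1+\kappa)^{-d-1})$. Now $1+\kappa\ge\lambda\min\{1,|\theta|\}$, and the
Schwartz function $\widehat\psi$ is $O(|\theta|^{d+1})$ because $\psi$ is
admissible. Hence
\begin{equation}\label{eq:size}
|H(y,y')|\lc r^{2n}\delta^{-m-1}\lambda^{-d-1}.
\end{equation}

\subsection*{The support of $H$}
Suppose that the integrand defining $H(y,y')$ is nonzero at some $(x,t)$. Then
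$|\ux|\le2r$, and \eqref{eq:shell} gives
\[
\big|t-|\uy|\big|\le2r+4\delta,\qquad |\uy|\ge\tfrac14,\qquad |h|\le7.
\]
By \eqref{eq:diff} we have $|\beta(y')-\beta(y)+L(\ux,t)h|\le2\delta$.
Replacing $L(\ux,t)$ by $L(0,|\uy|)$ causes an error
$O((r+\delta)|h|)=O(\lambda\delta)$. The two components of the resulting
inequality yield
\[
\big||\uy'|-|\uy|\big|\lc\lambda\delta,\qquad
\big|\bar y'-\bar y-|\uy|\La h\big|\lc\lambda\delta.
\]
If moreover $\lambda\le2^j$, then $\uy'$ lies in the ball of radius
$2^j\delta/r$ about $\uy$, and this ball meets any sphere in a set of area
$O((2^j\delta/r)^{2n-1})$. Therefore
\[
|\{y':H(y,y')\ne0,\ \lambda\le2^j\}|
\lc(2^j\delta/r)^{2n-1}(2^j\delta)^{1+m}=2^{jd}\delta^dr^{1-2n}.
\]
By \eqref{eq:size}, the points with $2^{j-1}\le\lambda<2^j$ contribute
$O(2^{-j}r\delta^{2n-1})$ to the integral in \eqref{eq:schur}. Summing over
$j\ge1$ completes the proof. \qed

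\section{Proof of Proposition \ref{prop:pair}}\label{sec:pair}

We begin with the required property of linear images of $\mu$.

\begin{lem}\label{lem:proj}
Let $\psi$ be admissible and $0<\eps\le1$. Let $U:\R^{2n}\to\R^{1+m}$ be
linear, with $|U^\intercal\theta|\ge|\theta|/\eps$ for all $\theta$. Then,
uniformly in $U$ and $b\in\R^{1+m}$,
\[
\Big|\int\psi(b+U\om)\,d\mu(\om)\Big|\lc\eps^{\frac{d-1}2}.
\]
\end{lem}

\begin{proof}
The map $U$ is onto, so its kernel has dimension $\ell=2n-m-1\ge0$. Note that
$\frac{d-1}2=m+\frac\ell2$. After a rotation we may write
$\om=(\om',\om'')\in\R^{1+m}\times\R^\ell$ and $U\om=U_0\om'$, with
$\|U_0^{-1}\|\le\eps$. We must estimate $\int g(\om')\,d\mu(\om)$, where
$g(z)=\psi(b+U_0z)$. The function $g$ is bounded, supported in a ball
$\{|z-z_0|\le\eps\}$, and orthogonal to polynomials of degree at most $d$.

Suppose first that $|z_0|\ge1-2\eps$. If $g(\om')\ne0$, then
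$|\om''|^2\le2(1-|\om'|)\le6\eps$. For such $\om$ and $1\le s\le1+\eps$ we have
$|s\om'-z_0|\le2\eps$ and $|s\om''|\le5\eps^{1/2}$. The points $s\om$ thus fill
a volume $O(\eps^{1+m+\ell/2})$, and so these $\om$ form a set of $\mu$-measure
$O(\eps^{m+\ell/2})$.

Now suppose that $|z_0|<1-2\eps$. If $\ell=0$ the integrand vanishes. If
$\ell\ge1$, the image of $\mu$ under $\om\mapsto\om'$ has density
$C(1-|z|^2)^{\ell/2-1}$ on the unit ball. For $|z-z_0|\le\eps$ we have
$1-|z|^2\ge\eps$, so the derivatives of order $d+1$ of the density are
$O(\eps^{\ell/2-1-(d+1)})$ there. On the support of $g$ the density therefore
differs by $O(\eps^{\ell/2-1})$ from its Taylor polynomial of degree $d$ at
$z_0$. The polynomial contributes nothing, and the remainder contributes
$O(\eps^{1+m}\eps^{\ell/2-1})$.
\end{proof}

To prove the proposition, put $v=\ux'-\ux$ and $s=t'-t$. By \eqref{eq:key}, the
difference $\Phi(x',t',y)-\Phi(x,t,y)$ equals $L(v,s)\uy$ plus a vector
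independent of $y$. In the coordinates \eqref{eq:polar}, the integral to be
estimated is thus a constant multiple of
\[
\delta^{-m-1}\int\psi_\delta(a)\rho^{2n-2}
\int\psi\Big(\frac{a+b-\rho L(v,s)\om}{\delta}\Big)\,d\mu(\om)\,da,
\]
with $b$ independent of $a$ and $\om$. This is $O(\delta^{-m-1})$, which
suffices if $|v|\le8\delta/c$.

Let $|v|>8\delta/c$. By \eqref{eq:shell} the integral vanishes unless
$|s|\le|v|+8\delta$. We may therefore assume $|s|\le(1+c)|v|$, and then
\eqref{eq:B} gives
\[
|L(v,s)^\intercal\theta|\ge|B_\theta^\intercal v|-|s||\La^{\bar\theta}|
\ge c|\theta||v|.
\]
Since $\rho\ge\frac12$, Lemma \ref{lem:proj} applies to the inner integral with
$\eps=2\delta/(c|v|)$. This proves Proposition \ref{prop:pair}, and with it
Theorem \ref{thm:G}. \qed

\section{Necessary conditions}\label{sec:nec}

It remains to prove parts (iii) and (iv) of Theorem \ref{thm:H}. We follow
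\cite[\S6]{RSS}, which in turn adapts Euclidean examples from \cite{Ho,St,SS}.
On $\bbH^n$ we have $|u^\intercal Jv|\le\frac12|u||v|$, and $f*\mu_t(x)$ is the
average of $f$ over the points
\begin{equation}\label{eq:points}
\uy=\ux-t\om,\qquad\bar y=\bar x+\ux^\intercal J\uy.
\end{equation}
In \S\S\ref{sec:12}--\ref{sec:234} we assume that $M$ maps $L^p$ to $L^q$ and
derive the four linear inequalities which define $\cR$. This proves (iii).
Throughout, $\delta$ is small.

\subsection{The line through $Q_1$ and $Q_2$}\label{sec:12}
Testing $M$ on a sum of $N$ widely separated left translates of a bump function
gives $N^{1/q}\lc N^{1/p}$. Hence $\frac1q\le\frac1p$.

\subsection{The line through $Q_1$ and $Q_4$}
Let $E=\{y:||\uy|-1|\le\delta,\ |\bar y|\le2\delta\}$. Then
$\one_E*\mu_1(x)=1$ for $|x|\le\delta$. Thus
$\delta^{(2n+1)/q}\lc\delta^{2/p}$, and so $\frac{2n+1}q\ge\frac2p$.

\subsection{The two lines through $Q_3$}\label{sec:234}
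Let $j\in\{1,n\}$. The span $V$ of the vectors $e_i,e_{n+i}$, $1\le i\le j$,
and its orthogonal complement are invariant under $J$. Denote the components of
a vector in $V$ and $V^\perp$ by one and two primes respectively, and set
\begin{align*}
E&=\{y:|y'|\le4\delta,\ |y''|\le3\delta^{1/2},\ |\bar y|\le7\delta\},
&|E|&\approx\delta^{n+j+1},\\
F&=\{x:1\le|x'|\le2,\ |x''|\le\delta^{1/2},\ |\bar x|\le\delta\},
&|F|&\approx\delta^{n-j+1}.
\end{align*}
Given $x\in F$, take $t=|x'|$ and consider the directions $\om$ with
\[
|\om''|\le\delta^{1/2},\qquad
\Big|\frac{\om'}{|\om'|}-\frac{x'}t\Big|\le\delta.
\]
They form a set of measure $\approx\delta^{n-j}\delta^{2j-1}$ and satisfy
$1-|\om'|\le\delta$. The corresponding points \eqref{eq:points} have
$|y'|\le4\delta$ and $|y''|\le3\delta^{1/2}$, and hence
\[
|\bar y|\le\delta+\tfrac12|x'||y'|+\tfrac12|x''||y''|\le7\delta.
\]
Thus $M\one_E\gtrsim\delta^{n+j-1}$ on $F$, which forces
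\[
n+j-1+\frac{n-j+1}q\ge\frac{n+j+1}p.
\]
Equality holds at $Q_2$ and $Q_3$ when $j=n$, and at $Q_3$ and $Q_4$ when
$j=1$.

\subsection{The point $Q_2$}
Let $f(y)=|\uy|^{1-2n}/\log(1/|\uy|)$ if $0<|\uy|\le\frac12$ and
$|\bar y|\le2$, and let $f=0$ elsewhere. Then $f\in L^{2n/(2n-1)}$. For
$1\le|\ux|\le2$ and $|\bar x|\le1$ take $t=|\ux|$. For each $k\ge1$, the points
\eqref{eq:points} with $2^{-k-1}<|\uy|\le2^{-k}$ satisfy $|\bar y|\le2$ and
correspond to a set of directions of measure $\approx2^{-k(2n-1)}$. Hence
$Mf(x)\gtrsim\sum_{k\ge1}k^{-1}=\infty$ on a set of positive measure. This
proves (iv). \qed

\end{document}
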